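\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conventions}[equation]{Conventions}
\newtheorem{notation}[equation]{Notation}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cj}[2]{{}^{#1}#2}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip\noindent}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}
\title{Haar Measure and Compact Moufang Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be an infinite irreducible Moufang spherical building of rank at least~$2$.
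Grundh\"ofer, Kramer, Van Maldeghem and Weiss proved that $\Delta$ admits a compact totally
disconnected topology if and only if it bounds a locally finite affine building, and that
the topology and the affine building are then unique. We give a short proof that uses
neither the classification of Moufang polygons nor that of locally compact fields.
The valuation of the root datum is read off from Haar measure on the root groups.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By work of Burns and Spatzier \cite{BS}, later extended by Grundh\"ofer, Knarr and Kramer
\cite{GKK1,GKK2}, an irreducible compact connected Moufang building is the building at
infinity of a Riemannian symmetric space. The totally disconnected case was settled by
Grundh\"ofer, Kramer, Van Maldeghem and Weiss. Our purpose is to give a simpler proof of
their result \cite[Theorem~1.1]{GKVW}, which reads as follows.

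\begin{theorem}\label{main}
Suppose that $\Delta$ is a spherical building which is infinite, irreducible and of rank
$l\ge2$, and which is Moufang in case $l=2$.
\begin{enumerate}
\item There is a topology making $\Delta$ a compact totally disconnected building if and
only if $\Delta$ is the building at infinity of a locally finite affine building of
dimension~$l$.
\item Let $X$ be such an affine building. Then $X$ is determined by $\Delta$. The only
topology making $\Delta$ a compact building is the cone topology of the ${\rm CAT}(0)$
metric of $X$, and in this topology the chambers form a Cantor set. The natural map
$\Iso(X)\to\Aut(\Delta)$ is an isomorphism of topological groups for the compact-open
topologies.
\end{enumerate}
\end{theorem}

Together with the connected case, this yields \cite[Theorem~1.2]{GKVW}.

\begin{theorem}\label{main2}
Suppose that all irreducible factors of a compact spherical building $\Delta$ are infinite,
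Moufang and of rank at least~$2$. Then $\Delta$ is the building at infinity of a product
whose factors are irreducible symmetric spaces of noncompact type and locally finite
Bruhat-Tits buildings, one for each factor of $\Delta$. Its topology is unique up to
automorphisms of $\mathbb C$ acting on the factors that come from complex Lie groups.
If there are no such factors, all automorphisms of $\Delta$ are continuous.
\end{theorem}

The proof in \cite{GKVW} passes through the defining field of $\Delta$. A compact projective
line is found in each of the nine families of Moufang polygons of \cite{TW}, and its
coordinate ring is shown to be a local field. The affine building then comes from the
classification in \cite{W2}, and the uniqueness of the topology is checked family by family.

No field occurs in our proof. We follow the idea, familiar from \cite[Chapter~I]{Weil}, that
the absolute value of an element of a locally compact field is the factor by which it scales
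Haar measure. For an element $u$ of a root group, the role of multiplication by $u$ is played
by the Hua map $\mu(u)\mu(u_0)^{-1}$, and the logarithm of its modulus is a proper function
of $u$. A short argument with $2$-adic integers shows that every discrete valuation agrees
with this function up to normalization. This gives all the uniqueness statements.
For existence, we observe that by compactness the function satisfies the inequalities
required of a valuation up to a bounded error. The commutator relations then show that this
error is at most half of itself.

Apart from the basic theory of buildings and of Haar measure, we quote three results in the
proof of Theorem~\ref{main}. These are the Moufang property in rank at least~$3$
\cite[11.6]{W1}, the correspondence between valuations and affine buildings
(Theorem~\ref{BT}), and the fact that the root groups of a Moufang hexagon are graded by the
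root system $\mathsf G_2$ (Proposition~\ref{hex}). None of them involves a compact topology
or depends on a classification. We also do not need the metrizability of compact buildings
or the local compactness of their automorphism groups, both of which are used in \cite{GKVW}.

The dynamics of automorphisms on a panel were studied by Radu \cite{Radu}, who characterized
compact Moufang polygons by a convergence property. Caprace and De Medts \cite{CDM} studied
root groups as contraction groups in the case where a locally finite tree is given in advance.
The $2$-adic argument is modeled on Dudley's proof \cite{Dudley} of the continuity of
homomorphisms into $\Z$. Other sources are indicated where they are used.

\begin{conventions}
Buildings are thick simplicial complexes, and panels are regarded as sets of chambers.
Compact spaces are Hausdorff. A building at infinity is taken with respect to the complete
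system of apartments unless we say otherwise. Groups act on the left, and we write
$\cj gu=gug^{-1}$, $[g,u]=gug^{-1}u^{-1}$ and $U^*=U\setminus\{1\}$. Until the proof of
Theorem~\ref{main2}, $\Delta$ is as in Theorem~\ref{main}, and hence Moufang.
Its set of chambers is denoted by $C$.
\end{conventions}

Sections~\ref{s:moufang}--\ref{s:compact} are preparatory. The uniqueness of valuations is
treated in Section~\ref{s:rank1} and their existence in Sections~\ref{s:apartment}
and~\ref{s:rank2}. The two theorems are deduced in Section~\ref{s:proofs}.

\section{Moufang spherical buildings}\label{s:moufang}

\noindent
The facts recalled in Notations~\ref{roots} and~\ref{planes} can be found in
\cite[Chapter~7]{AB}, \cite[Chapters~5 and~6]{TW} and \cite[Chapter~11]{W1}.

\begin{notation}\label{roots}
Fix an apartment $\Sigma$. We identify its roots with a set $\Phi$ of \emph{unit} vectors in
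a Euclidean space $V$ of dimension $l$. The reflections $s_\alpha$ generate the Weyl group
$W$. The root group $U_\alpha$ consists of the automorphisms acting trivially on every panel
that has two chambers in $\alpha$. Let $G$ be the group generated by the root groups; it is
transitive on $C$. Let $N$ be the stabilizer of $\Sigma$ in $G$ and $H$ the kernel of
$N\to W$.

Let $P$ be a panel in the wall of $\alpha$, and write $P\cap\Sigma=\{\infty,0\}$ with
$\infty\in\alpha$. By the Moufang condition, $U_\alpha$ is sharply transitive on
$P\setminus\{\infty\}$ and $U_{-\alpha}$ is sharply transitive on $P\setminus\{0\}$.
Each $u\in U_\alpha^*$ has a unique decomposition
\[
u=u'\mu(u)u''\qquad\text{with }u',u''\in U_{-\alpha}^*\text{ and }\mu(u)\in N,
\]
and $\mu(u)$ induces $s_\alpha$. We have
\begin{equation}\label{primes}
u'(\infty)=u(0),\qquad (u'')^{-1}(\infty)=u^{-1}(0).
\end{equation}
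By uniqueness, $\mu(u^{-1})=\mu(u')=\mu(u'')=\mu(u)^{-1}$ and $\mu(\cj gu)=\cj g{\mu(u)}$
for $g\in N$.
\end{notation}

\begin{notation}\label{planes}
The roots in the span of two independent roots can be labeled $\alpha_i$, $i\in\Z/2n$, so
that consecutive ones make the angle $\pi/n$. We call such a labeled set an
\emph{$n$-plane}, and we abbreviate a subscript $\alpha_i$ to $i$. The labeling may start
anywhere and run in either direction. In every case $\alpha_1$ and $\alpha_n$ belong to a
common system of simple roots. For $i\le j<i+n$, the set $U_{[i,j]}=U_i\cdots U_j$ is a
group whose elements have unique factorizations $g=g_i\cdots g_j$ with $g_k\in U_k$.
For $i<j<i+n$ we have $[U_i,U_j]\subseteq U_{[i+1,j-1]}$, an empty product being trivial.
In particular, the outer factors $g\mapsto g_i$ and $g\mapsto g_j$ are homomorphisms
on $U_{[i,j]}$.
\end{notation}

The first part of the next lemma is essentially \cite[6.4]{TW}.

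\begin{lemma}\label{factors}
In an $n$-plane with $n\ge3$, let $u\in U_1^*$ and $m=\mu(u)$.
\begin{enumerate}
\item Let $y\in U_n^*$ and $\cj uy=z_2\cdots z_n$. Then $z_2=\cj my$ and
$\cj uy=\cj{u'}{z_2}$. Every $z_k$ is nontrivial, and $\mu(z_k)\in\langle m,\mu(y)\rangle$.
\item Let $v\in U_{n-1}$, $y=[u'',v]\in U_n$ and $\cj uy=z_2\cdots z_n$. Then
$(\cj uv)_2=z_2$ and $(\cj uv)_3=z_3\cdot\cj mv$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $m$ conjugates $U_k$ to $U_{n+2-k}$, and $u''\in U_{n+1}$ centralizes $U_n$.
Hence $\cj uy=\cj{u'}{(\cj my)}\in\cj my\cdot U_{[3,n]}$ for all $y\in U_n$. This gives the
two equations in (i), and the last assertion of (i) for $k=2$. The equation
$z_2\cdots z_n=\cj{u'}{z_2}$ can be rewritten as
\[
\cj{z_2^{-1}}{u'}=z_3\cdots z_nu'.
\]
This is the situation of (i) with the labels shifted by one, and
$\mu(z_2^{-1})$ and $\mu(u')$ lie in $\langle m,\mu(y)\rangle$. So (i) follows by induction
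on $k$. In (ii) we have $\cj uv=\cj{u'm}{(yv)}=\cj uy\cdot\cj{u'}{(\cj mv)}$, and the last
factor lies in $\cj mv\cdot U_{[4,n]}$.
\end{proof}

\begin{proposition}\label{hex}
The root groups of a $6$-plane form a root datum of type $\mathsf G_2$. In particular, they
are abelian and $[U_i,U_{i+3}]=1$ for all $i$, and after shifting the labels if necessary,
\[
[U_i,U_{i+2}]=1\quad\text{and}\quad[U_i,U_{i+4}]\subseteq U_{i+2}\qquad\text{for all even }i.
\]
\end{proposition}

\begin{proof}
This is the case of hexagons in Tits's paper \cite{T94}. The relations can also be read off
from \cite[16.8 and 17.5]{TW}.
\end{proof}

\section{Valuations and affine buildings}

\begin{definition}\label{val}
Let $\varphi=(\varphi_\alpha)_{\alpha\in\Phi}$ be a family of nonconstant maps
$\varphi_\alpha\colon U_\alpha^*\to\R$ with closed discrete images, and put
$\varphi_\alpha(1)=+\infty$. To $u\in U_\alpha$ we attach the function
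\[
f_u(x)=\alpha\cdot x+\varphi_\alpha(u)\qquad(x\in V).
\]
For $u\ne1$, its zero set is the \emph{wall of $u$}. The family $\varphi$ is a
\emph{discrete valuation} if it satisfies the following conditions.
\begin{enumerate}
\item[(V1)] Each set $U_{\alpha,r}=\{u\in U_\alpha;\ \varphi_\alpha(u)\ge r\}$ is a subgroup.
\item[(V2)] In every $n$-plane, if $i<k<j<i+n$ and $\alpha_k=p\alpha_i+q\alpha_j$, then
$f_w\ge pf_u+qf_v$ for all $u\in U_i^*$, $v\in U_j^*$ and $w=[u,v]_k$.
\item[(V3)] If $u\in U_\alpha^*$, $v\in U_\beta^*$ and $w=\cj{\mu(u)}v$, then
$f_w=f_v-2(\alpha\cdot\beta)f_u$.
\end{enumerate}
\end{definition}

\begin{theorem}[Bruhat and Tits]\label{BT}
The following hold.
\begin{enumerate}
\item A discrete valuation $\varphi$ determines an affine building $X_\varphi$ of dimension
$l$ with an action of $G$. It has an apartment $A=V$ whose $G$-translates form a system of
apartments with building at infinity $\Delta$. For $u\in U_\alpha^*$, the set $A\cap uA$ is
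the half-space $\{f_u\ge0\}$, and $u$ fixes it pointwise.
\item Every affine building with a system of apartments whose building at infinity is
$\Delta$ arises in this way.
\item If $\psi_\alpha=c\varphi_\alpha+\alpha\cdot x$ for all $\alpha$, where $c>0$ and
$x\in V$, then exactly one simplicial isomorphism $X_\varphi\to X_\psi$ induces the identity
on $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[6.2, 6.5 and 7.4]{BT} and \cite{Como}, or \cite[Chapters~12--14]{W2}. There is a
summary in \cite[Sections~3 and~4]{HKW}.
\end{proof}

\begin{lemma}\label{equip}
Let $\varphi$ and $\psi$ be discrete valuations with
$\psi_\alpha=c_\alpha\varphi_\alpha+d_\alpha$ for constants $c_\alpha>0$ and $d_\alpha$.
Then Theorem~{\rm\ref{BT}(iii)} applies to them.
\end{lemma}

\begin{proof}
Compare (V3) for $\varphi$ and for $\psi$. Varying $v$ gives $c_{s_\alpha\beta}=c_\beta$.
Varying $u$ then gives $c_\alpha=c_\beta$ whenever $\alpha\cdot\beta\ne0$, so $c_\alpha$ is
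constant by irreducibility. What remains is
$d_{s_\alpha\beta}=d_\beta-2(\alpha\cdot\beta)d_\alpha$. If $x$ is chosen with
$d_\alpha=\alpha\cdot x$ for the simple roots, this equation therefore holds for all roots.
\end{proof}

\begin{lemma}\label{complete}
Let $\varphi$ be a discrete valuation. Suppose that each $U_\alpha$ is a topological group in
which all $U_{\alpha,r}$ are compact and open. Then $X_\varphi$ is locally finite, and
$\Delta$ is its building at infinity for the complete system of apartments.
\end{lemma}

\begin{proof}
Let $\hat\Delta\supseteq\Delta$ be the complete building at infinity. Let $P$ be a panel of
$\Delta$ in the wall of $\alpha$, and let $\hat P$ be the panel of $\hat\Delta$ containing it.
Consider the panel tree $T$ of $P$; see \cite[Chapters~10 and~11]{W2}. Its ends correspond to
the chambers of $\hat P$, and its valencies are the sizes of the panels of $X_\varphi$ in the
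walls of $A$ orthogonal to $\alpha$. It is the union of the images of the apartments $uA$ for
$u\in U_\alpha$, so by Theorem~\ref{BT}(i) it is the tree of the cosets $uU_{\alpha,r}$.
All indices $[U_{\alpha,r}:U_{\alpha,s}]$ with $r<s$ are finite. Hence these trees are
locally finite, and so is $X_\varphi$.

An end of $T$ other than $\infty$ is a decreasing chain of cosets $u_rU_{\alpha,r}$. By
compactness these have a common element $u$, and the end is $u(0)$. Thus $P=\hat P$. Since
$G$ is transitive on $C$, every panel of $\Delta$ is a full panel of $\hat\Delta$.
Hence $\Delta=\hat\Delta$. (Compare \cite[Chapter~17]{W2}.)
\end{proof}

\section{Compact buildings}\label{s:compact}

\noindent
A spherical building is \emph{compact} if each set $V_i$ of vertices of a given type has a
compact topology and $C$ is closed in $\prod V_i$. Each $V_i$ is then a quotient of $C$, so
the topology is determined by that of $C$. The building is called connected or totally
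disconnected if $C$ is. The following is well known; cf.\ \cite[Section~1]{BS}.

\begin{lemma}\label{basic}
In a compact building, the following hold.
\begin{enumerate}
\item Opposition is an open relation on $C$.
\item The minimal gallery of a given type between two opposite chambers depends continuously
on these chambers.
\item Let $Q(d)$ be the panel of a given type through $d$. Then $\proj_{Q(d)}c$ is continuous
on the set of pairs $(c,d)$ such that $c$ is opposite a chamber of $Q(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The possibly stammering galleries of a given type form a compact set, and hence so do their
pairs of endpoints. Non-opposition is a finite union of such sets, which proves (i). The
projection in (iii) is the only chamber of $Q(d)$ not opposite $c$. So the maps in (ii) and
(iii) have closed graphs and compact targets, and are therefore continuous.
\end{proof}

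The next lemma is a topological form of Tits's rigidity theorem \cite[4.1.1]{T74}. Related
statements appear in \cite[5.1]{BS} and \cite[Section~6]{GKVW}.

\begin{lemma}\label{rigid}
Let $(g_y)_{y\in Y}$ be a family of type-preserving isomorphisms between two compact
buildings, indexed by a topological space $Y$. Call a set $D$ of chambers \emph{good} if
$(y,c)\mapsto g_y(c)$ is continuous on $Y\times D$. If there are opposite chambers $c,d$ such
that $\{d\}$ and all panels through $c$ are good, then the set of all chambers is good.
\end{lemma}

\begin{proof}
Let $Q$ be a panel through $d$ and $P$ the opposite panel through $c$. For $e\in Q$ we have
$g_y(e)=\proj_{g_yQ}g_y(\proj_Pe)$, so $Q$ is good by Lemma~\ref{basic}(iii). Given
$c'\in P$, thickness provides $d'\in Q$ opposite both $c$ and $c'$. Applying what we have
just proved to $(c,d')$ and then to $(d',c')$, we see that $(c',d')$ again satisfies the
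hypothesis. Since the chamber graph is connected, all panels are good.

Suppose that continuity fails at some point $(y,c)$, and identify the two buildings by means
of $g_y$. By compactness there is a net $(y_i,c_i)\to(y,c)$ with $g_{y_i}(c_i)\to c'\ne c$.
Choose $d$ opposite both $c$ and $c'$ \cite[3.30]{T74}. By Lemma~\ref{basic}, the minimal
galleries of a fixed type from $d$ to $c_i$ converge to one from $d$ to $c$, and their images
under $g_{y_i}$ converge to one from $d$ to $c'$. Passing to the first place where these two
galleries differ, we may assume that $c$ and $c'$ lie in a common panel. Let $Q$ be an
opposite panel. Since $Q$ is good, the limit of
$g_{y_i}(\proj_Qc_i)=\proj_{g_{y_i}Q}g_{y_i}(c_i)$ is both $\proj_Qc$ and $\proj_Qc'$.
This is impossible, because projections between opposite panels are bijective.
\end{proof}

\begin{proposition}\label{top}
Suppose that $\Delta$ is compact. Then $G$ acts on $C$ by homeomorphisms, and so is a
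topological group in the compact-open topology. Moreover:
\begin{enumerate}
\item The map $u\mapsto u(0)$ is a homeomorphism $U_\alpha\to P\setminus\{\infty\}$.
\item The factors $g\mapsto g_k$ are continuous on $U_{[i,j]}$.
\item Every root group is locally compact, nondiscrete and noncompact.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $Y=U_\alpha$ the topology of $P\setminus\{\infty\}$. As $\Delta$ is irreducible and
$l\ge2$, some chamber $c$ of $\alpha$ has no panel in the wall of $\alpha$. The group
$U_\alpha$ acts trivially on all panels through $c$. The chamber $d$ of $\Sigma$ opposite $c$
lies on a minimal gallery from $0$ to its opposite in $\Sigma$, and the latter is fixed by
$U_\alpha$. So $u(d)$ depends continuously on $u(0)$. By Lemma~\ref{rigid}, the action
$U_\alpha\times C\to C$ is continuous. This proves the first assertion and (i).

For (ii), choose the chamber $0$ for the root $\alpha_i$ so that it lies in
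$\alpha_{i+1},\dots,\alpha_{i+n}$. Then $g(0)=g_i(0)$, so $g_i$ is continuous by (i).
Now repeat the argument with $g_i^{-1}g$.

The compact space $P$ is homogeneous, so either it is finite or it has no isolated points.
In the second case $U_\alpha$ is neither discrete nor compact. Since $\Delta$ is infinite,
this happens for some $\alpha$. Suppose that $U_1$ is nondiscrete in an $n$-plane with
$n\ge3$, and let $y\in U_n^*$. By Lemma~\ref{factors}(i), the continuous map
\begin{equation}\label{transfer}
U_1\to U_2,\qquad u\mapsto(\cj uy)_2,
\end{equation}
takes the value $1$ exactly at $u=1$. Hence $U_2$ and its conjugate $U_n$ are nondiscrete.
As the Coxeter diagram is connected, (iii) follows.
\end{proof}

\section{The rank 1 case: Haar measure on a root group}\label{s:rank1}

\noindent
In this section $\Delta$ is compact, but not necessarily totally disconnected.

\begin{notation}
Conjugation by $h\in H$ multiplies the Haar measure of each subset of $U_\alpha$ by a
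constant, its \emph{modulus}, which we write as $\exp(-\chi_\alpha(h))$. Then
$\chi_\alpha\colon H\to\R$ is a continuous homomorphism, and
$\chi_{g\alpha}(\cj gh)=\chi_\alpha(h)$ for $g\in N$. Fix $u_0\in U_\alpha^*$, put
$m=\mu(u_0)$, and define
\[
h_u=\mu(u)m^{-1},\qquad\eta_\alpha(u)=\tfrac12\chi_\alpha(h_u)\qquad(u\in U_\alpha^*).
\]
We write $\eta$ for $\eta_\alpha$ and identify $U_\alpha$ with $P\setminus\{\infty\}$.
Conjugation by $H$ then becomes the action of $H$ on $P$.
\end{notation}

\begin{proposition}\label{proper}
The following hold.
\begin{enumerate}
\item The function $\eta$ is continuous. It tends to $+\infty$ as $u\to1$ and to $-\infty$ as
$u\to\infty$. Thus the sets $\{\eta\ge r\}\cup\{1\}$ are compact and form a neighborhood basis
of $1$ in $U_\alpha$.
\item We have $\chi_{-\alpha}=-\chi_\alpha\ne0$ and $\eta(\cj hu)=\eta(u)+\chi_\alpha(h)$
for $h\in H$.
\end{enumerate}
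\end{proposition}

\begin{proof}
By \eqref{primes}, $u'$ and $u''$ depend continuously on $u$, and hence so do $\mu(u)$ and
$\eta(u)$. Let $K$ be a compact neighborhood of $1$ in $U_\alpha$. If $u\to\infty$, then $u'$
and $u''$ tend to $1$ by \eqref{primes}. So $\mu(u)=(u')^{-1}u(u'')^{-1}$ converges to the
constant $\infty$, uniformly on compact subsets of $P\setminus\{\infty\}$. Since $m$
interchanges $0$ and $\infty$, the set $h_u(P\setminus K)$ shrinks to $\infty$. Thus $h_u(K)$
eventually contains any given compact subset of $U_\alpha$, and its measure tends to
infinity because $U_\alpha$ is not compact.

If $u\to1$, then $u'$ leaves every compact subset of $U_{-\alpha}$, and
$\mu(u)=\mu((u')^{-1})$. By symmetry, $\mu(u)$ converges to $0$ uniformly on compact subsets
of $P\setminus\{0\}$. So $h_u(K)$ shrinks to a point, and its measure tends to zero because
$U_\alpha$ is not discrete. This proves (i) and shows that $\chi_\alpha\ne0$.

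From $\mu(\cj hu)m^{-1}=h\cdot\cj{\mu(u)}{(h^{-1})}\cdot h_u$ we obtain
\[
\eta(\cj hu)=\eta(u)+\tfrac12\bigl(\chi_\alpha(h)-\chi_{-\alpha}(h)\bigr).
\]
On $h\cdot\cj mh$, both $\chi_\alpha$ and $\chi_{-\alpha}$ take the value
$\chi_\alpha(h)+\chi_{-\alpha}(h)$. This element therefore preserves $\eta$, and with it a
compact neighborhood of $1$. So its modulus is $1$, that is,
$\chi_\alpha(h)+\chi_{-\alpha}(h)=0$. Now (ii) follows.
\end{proof}

For $a,b\in U_\alpha^*$, let $a\circ b=\cj{\mu(a)\mu(b)^{-1}}b$. This operation on
$U_\alpha^*$ is continuous. Since $\mu(a)\mu(b)^{-1}=h_ah_b^{-1}$,
Proposition~\ref{proper}(ii) gives
\[
\eta(a\circ b)=2\eta(a)-\eta(b).
\]
Thus $\Gamma=\eta(U_\alpha^*)$ is invariant under the reflection in each of its points. By
Proposition~\ref{proper}(i) it is also closed and infinite. Such a subset of $\R$ contains
the arithmetic progression through any two of its points, so it is either $\R$ or a single
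arithmetic progression.

\begin{lemma}\label{adic}
Let $\psi\colon U_\alpha^*\to\Z$ be any map with $\psi(a\circ b)=2\psi(a)-\psi(b)$ for all
$a,b$. Then $\psi=c\eta+d$ for some $c,d\in\R$.
\end{lemma}

\begin{proof}
A level set $S$ of $\eta$ is compact and closed under $\circ$. Let $b_0,b_1,\ldots$ be any
sequence in $S$. Any finite number of the equations $a_k=a_{k+1}\circ b_k$ ($k\ge0$) can be
solved in $S$, so by compactness all of them have a common solution. Then
\[
\psi(a_0)=-\sum_{k\ge0}2^k\psi(b_k)
\]
in the ring of $2$-adic integers. If $\psi$ took two values on $S$, the right-hand side would
take uncountably many values, whereas the left-hand side lies in $\Z$. Hence
$\psi(u)=\theta(\eta(u))$ for a map $\theta\colon\Gamma\to\Z$, and $\theta$ is affine on every
arithmetic progression in $\Gamma$. This proves the lemma unless $\Gamma=\R$. In that case
each difference $\theta(r)-\theta(s)$ is divisible by every positive integer, so $\theta$ is
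constant.
\end{proof}

\begin{corollary}\label{unique}
If $\varphi$ is a discrete valuation, then $\varphi_\alpha=c\eta_\alpha+d$ for some $c>0$ and
$d\in\R$. In particular, the groups $U_{\alpha,r}$ are compact and open and form a
neighborhood basis of $1$ in $U_\alpha$.
\end{corollary}

\begin{proof}
Two applications of (V3) give
$\varphi_\alpha(a\circ b)=2\varphi_\alpha(a)-\varphi_\alpha(b)$. So the image of
$\varphi_\alpha$ is an arithmetic progression, and Lemma~\ref{adic} yields
$\varphi_\alpha=c\eta+d$ with $c\ne0$. If $c<0$, the proper subgroup $U_{\alpha,0}$ has
relatively compact complement. This complement contains a coset of $U_{\alpha,0}$, so
$U_\alpha$ is compact, which is not the case.
\end{proof}

\section{The affine apartment}\label{s:apartment}

\noindent
In this section and the next, $\Delta$ is compact and its root groups are totally
disconnected. Each $U_\alpha$ then has a compact open subgroup, so all moduli are rational and
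$\eta_\alpha(U_\alpha^*)$ is countable. Hence this set is an arithmetic progression, and
$\chi_\alpha(H)$ is infinite cyclic by Proposition~\ref{proper}(ii). We now imitate the
construction of the apartment of a reductive group \cite[1.2]{T79}.

\begin{proposition}\label{apartment}
There is an isometric action of $N$ on $V$ with linear part $N\to W$, and there are maps
$\varphi_\alpha=c_\alpha^{-1}\eta_\alpha+d_\alpha$ with $c_\alpha>0$, such that the following
hold for the functions $f_u$ of Definition~{\rm\ref{val}}.
\begin{enumerate}
\item $H$ acts as a lattice of translations. Hence $n\in\{2,3,4,6\}$ for every $n$-plane.
\item $\mu(u)$ acts as the reflection in the wall of $u$.
\item $f_{\cj gu}(gx)=f_u(x)$ for $g\in N$, and $f_{u^{-1}}=f_u=-f_{u'}=-f_{u''}$. In
particular, {\rm(V3)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed in four steps.

\step1{In an $n$-plane with $n\ge3$, each of $\chi_2,\dots,\chi_{n-1}$ is a nonnegative linear
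combination of $\chi_1$ and $\chi_n$.}
Take $u$, $y$ and $z_k$ as in Lemma~\ref{factors}(i), and let $h\in H$ satisfy
$\chi_1(h)\ge0$ and $\chi_n(h)\ge0$. By Proposition~\ref{proper}, the conjugates of $u$ and
$y$ under the positive powers of $h$ stay in compact sets. By continuity, so do those of
$z_k$. As $z_k\ne1$, it follows that $\chi_k(h)\ge0$. In particular, $\chi_k$ factors through
the image of $(\chi_1,\chi_n)$, which after rescaling is a subgroup of $\Z^2$. The claim now
follows from Farkas's lemma.

\step2{There are constants $c_\alpha>0$ and an $N$-equivariant homomorphism
$\tau\colon H\to V$ with $\chi_\alpha(h)=c_\alpha\,\alpha\cdot\tau(h)$. Its image is a lattice.}
Let $L$ be the real vector space spanned by the functions $\chi_\alpha$. The group $W$ acts on
$L$ with $w\chi_\alpha=\chi_{w\alpha}$; choose an invariant inner product. Let $\alpha_1$ and
$\alpha_n$ be simple roots spanning an $n$-plane. We claim that
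$s_1\chi_n\in\chi_n+\R\chi_1$. This is clear if $n=2$ or $\chi_n\in\R\chi_1$. Otherwise
$s_1\chi_n=\chi_2=p\chi_1+q\chi_n$ with $q\ge0$, and $s_1^2=1$ forces $q=1$. It follows that
the $\chi_\alpha$ with $\alpha$ simple span $L$, and that $s_\alpha$ acts on $L$ as the
orthogonal reflection along $\chi_\alpha$. By conjugation, the latter holds for all
$\alpha\in\Phi$.

Next we show that $\chi_1$ and $\chi_n$ make the angle $\pi-\pi/n$. For $n=2$ this holds
because $s_1$ fixes $\chi_2$. Let $n\ge3$. Since $\chi_{i+1}=-s_i\chi_{i-1}$, the directions of
the $\chi_i$ advance in a plane by a constant angle $\theta\in[0,\pi]$. Since
$\chi_{i+n}=-\chi_i$, the number $n\theta$ is an odd multiple of $\pi$, and $\chi_1$ and
$\chi_n$ span a cone of angle $\pi-\theta$. By Step~1 this cone contains
$\chi_1,\dots,\chi_n$. Hence $(n-1)\theta\le\pi-\theta$, and so $\theta=\pi/n$.

Put $c_\alpha=\|\chi_\alpha\|$. We have shown that $\alpha\mapsto\chi_\alpha/c_\alpha$, for
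simple $\alpha$, defines an isometry $V\to L$. It is $W$-equivariant, so it is given by the
same formula on all of $\Phi$. Evaluation at $h$ is a linear form on $L$, and we let $\tau(h)$
be the corresponding vector of $V$. The group $\tau(H)$ is discrete because every
$\chi_\alpha(H)$ is. It spans $V$ because it is nonzero and $W$-invariant.

\step3{We have $\tau(\mu(u)^2)=0$ for all $u\in U_\alpha^*$.}
Let $h=\mu(u)^2$ and consider any $n$-plane with $\alpha_1=\alpha$. Since $h$ commutes with
$\mu(u)$, the vector $\tau(h)$ is orthogonal to $\alpha_1$. The group $M=U_{[2,n]}$ is locally
compact by Proposition~\ref{top}, and it is normalized by $H$, $U_1$ and $U_{n+1}$. Each
element of $U_1$ or $U_{n+1}$ has $H$-conjugates tending to $1$, and hence has modulus $1$ on
$M$. Therefore $h$ has modulus $1$ on $M$. Computing this modulus along the subnormal series
of the groups $U_{[k,n]}$, we get $\sum_{k=2}^n\chi_k(h)=0$. Thus $\tau(h)$ is also orthogonal
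to $\sum_{k=2}^nc_k\alpha_k$, which is not a multiple of $\alpha_1$. So $\tau(h)$ is orthogonal
to the whole plane. These planes span $V$.

\step4{Conclusion.}
As $W$ is finite, $H^2(W,V)=0$. Hence the action $hx=x-\tau(h)$ of $H$ extends to an action of
$N$ with the required linear part. Since $W$ preserves the lattice $\tau(H)$, we have (i). By
Step~3, $\mu(u)$ acts as an involution with linear part $s_\alpha$. It is therefore the
reflection in a hyperplane $\{x;\ \alpha\cdot x+\varphi_\alpha(u)=0\}$, and this defines
$\varphi_\alpha$. Composing two such reflections gives
$\tau(h_u)=2(\varphi_\alpha(u)-\varphi_\alpha(u_0))\alpha$, so
$\eta_\alpha=c_\alpha(\varphi_\alpha-\varphi_\alpha(u_0))$. Finally, (iii) follows from (ii)
and the identities for $\mu$ in Notation~\ref{roots}.
\end{proof}

\section{The rank 2 case: commutator estimates}\label{s:rank2}

\noindent
The existence part of Theorem~\ref{main} rests on the following result.

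\begin{theorem}\label{exist}
The family $\varphi$ of Proposition~{\rm\ref{apartment}} is a discrete valuation.
\end{theorem}

It remains to prove (V1) and (V2). Every root lies in an $n$-plane with $n\ge3$, and (V2) is
vacuous for $n=2$. So we fix an $n$-plane with $n\in\{3,4,6\}$, and we put
$\kappa=2\cos(\pi/n)$.

\begin{notation}
In the situation of (V2), we call the constant $pf_u+qf_v-f_w$ the \emph{defect} of the factor
$w=[u,v]_k$. It equals $-f_w(x)$ for any point $x$ on the walls of both $u$ and $v$. Let
$\sigma_i\ge0$ be the least number bounding the defects of the first factors $[u,v]_i$, where
$u\in U_{i-1}^*$, $v\in U_j^*$ and $i<j\le i+n-2$. Let $\delta_i\ge0$ be the least number with
\[
f_{uv}\ge\min(f_u,f_v)-\delta_i\qquad\text{for all }u,v\in U_i.
\]
Thus (V1) holds for $U_i$ precisely when $\delta_i=0$.
\end{notation}

Both numbers are finite. Indeed, $H$ acts cocompactly on $V$, so after conjugation we may
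assume that $u$ and $v$ lie in fixed compact sets and that $pf_u(0)+qf_v(0)$, respectively
$\min(f_u(0),f_v(0))$, is bounded. Then $[u,v]_i$, respectively $uv$, lies in a fixed compact
set, on which $\varphi_i$ is bounded below.

If $n$ is even, $N$ induces every map $i\mapsto2k\pm i$ on the labels. In this case $\delta_i$
and $\sigma_i$ depend only on the parity of $i$, and $\sigma_i$ also bounds the defects of
those last factors that lie in $U_i$.

\begin{lemma}\label{exact}
Let $u\in U_1^*$, $y\in U_n^*$ and $\cj uy=z_2\cdots z_n$. If $\alpha_k=p\alpha_1+q\alpha_n$,
then $f_{z_k}=pf_u+qf_y$. Thus all factors of $[u,y]$ have defect $0$. In particular,
$f_{z_2}=\kappa f_u+f_y$, and $f_{z_3}=\kappa f_y$ on the wall of $u$.
\end{lemma}

\begin{proof}
Both sides have the same linear part. A point on the walls of $u$ and $y$ is fixed by
$\mu(z_k)$, by Lemma~\ref{factors}(i), so both sides vanish there.
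\end{proof}

\begin{lemma}\label{ultra}
We have $\kappa\delta_1\le\sigma_2$.
\end{lemma}

\begin{proof}
Let $u,v\in U_1^*$, $y\in U_n^*$ and $\cj vy=z_2\cdots z_n$. Since $g\mapsto g_2$ is a
homomorphism on $U_{[2,n]}$,
\begin{equation}\label{sum}
(\cj{uv}y)_2=z_2\,[u,z_3]_2\cdots[u,z_n]_2 .
\end{equation}
Suppose that $f_{uv}=\min(f_u,f_v)-d$ with $\varepsilon=\kappa d-\sigma_2>0$. Choose a point
$x$ at which $f_y$ and $\min(f_u,f_v)$ vanish. By Lemma~\ref{exact}, $f_{z_k}(x)\ge0$ for all
$k$. So every factor $w$ on the right of \eqref{sum} satisfies $f_w(x)\ge-\sigma_2$. The
left-hand side is $t=\cj{\mu(uv)}y$, and $f_t(x)=-\kappa d$. As $y$ is arbitrary, every
$t\in U_2^*$ is thus a product of elements $w\in U_2$ with
$\varphi_2(w)\ge\varphi_2(t)+\varepsilon$. By iteration, every neighborhood of $1$ generates
$U_2$. This is impossible, since $U_2$ is noncompact and has a compact open subgroup.
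\end{proof}

\begin{proposition}
Conditions {\rm(V1)} and {\rm(V2)} hold in an $n$-plane with $n=3$ or $4$.
\end{proposition}

\begin{proof}
If $n=3$, then $\sigma_2=0$ by Lemma~\ref{exact}, and so $\delta_1=0$ by Lemma~\ref{ultra}.

Let $n=4$. Take $u\in U_1^*$ and $v\in U_3^*$ with $[u,v]\ne1$, and let $x$ lie on both walls.
In the notation of Lemma~\ref{factors}(ii), we have $[u,v]=z_2$ and
$z_3=v\cdot(\cj mv)^{-1}$. The walls of $v$ and $\cj mv$ both contain $x$, so by
Lemma~\ref{exact},
\[
\sqrt2\,f_{z_2}(x)=f_{z_3}(x)\ge-\delta_3=-\delta_1 .
\]
Hence $\sqrt2\,\sigma_2\le\delta_1$. With Lemma~\ref{ultra} this gives
$2\sigma_2\le\sigma_2$, so $\sigma_2=\delta_1=0$.

In both cases the labeling was arbitrary, and every factor of a commutator is a first factor
or is covered by Lemma~\ref{exact}.
\end{proof}

\begin{proposition}
Conditions {\rm(V1)} and {\rm(V2)} hold in a $6$-plane.
\end{proposition}

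\begin{proof}
We label the plane as in Proposition~\ref{hex} and put $\sigma=\sigma_2$. Commutators in
$U_{[2,6]}$ lie in the central subgroup $U_4$, so they are multiplicative in each variable.
Among the groups $U_2,\dots,U_6$, only the pairs $U_2,U_6$ and $U_3,U_5$ can fail to commute.

\step1{Let $i$ be even. Then $\delta_i=0$, and $f_{[u,v]}=f_u+f_v$ for $u\in U_i^*$ and
$v\in U_{i+4}^*$.}
By Proposition~\ref{hex}, the first factor of a commutator of $U_i$ with $U_j$ is trivial for
$i+2\le j\le i+4$. So $\sigma_{i+1}=0$ by Lemma~\ref{exact}, and $\delta_i=0$ by
Lemma~\ref{ultra}. Next, $u''\in U_{i+6}$ commutes with $v$. Hence
$[u,v]v=\cj{u'\mu(u)}v\in\cj{\mu(u)}v\cdot U_{i+4}$. Therefore $[u,v]=\cj{\mu(u)}v$, and (V3)
gives the claim.

\step2{We have $u'=u''$ for all $u\in U_1^*$.}
Let $t\in U_6^*$. Apply \eqref{sum} to $t^{-1},t,u$ in place of $u,v,y$, with the labels
reversed. The middle factors are trivial, as in Step~1, and we are left with
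$1=\cj{\mu(t)}u\cdot\cj{\mu(t)^{-1}}u$. So $h=\mu(t)^2$ inverts every element of $U_1$. In the
same way, $h^{-1}=\mu(t')^2$ inverts every element of $U_7$. Conjugating $u=u'\mu(u)u''$ by
$h$ and inverting, we get $u=u''\cdot\cj h{\mu(u)^{-1}}\cdot u'$. The claim follows by
uniqueness.

\medskip
For the remaining steps, let $u\in U_1^*$ and $v\in U_5^*$, and let $x$ lie on both walls.
Write $[u,v]=w_2w_3w_4$, and let $m$, $y=[u'',v]$ and $z_k$ be as in
Lemma~\ref{factors}(ii). By that lemma and Lemma~\ref{exact},
\begin{equation}\label{w}
w_2=z_2,\quad w_3=z_3\cdot\cj mv,\quad f_{z_2}(x)=f_y(x),\quad f_{z_3}(x)=\sqrt3\,f_y(x).
\end{equation}
The walls of $u''$, $v^{-1}$ and $\cj mv$ also contain $x$.

\step3{We have $\sigma=0$.}
The number $-f_y(x)$ is the defect of both $w_2$ and $y$. As $u$ varies, $u''$ runs through
$U_7^*$, and the pair $(U_7,U_5)$ is conjugate under $N$ to $(U_1,U_3)$. Since $[U_1,U_4]=1$,
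it follows that $\sigma$ is the least nonnegative bound for the numbers $-f_y(x)$.

By Step~1, $K=\{w\in U_4;\ f_w(x)\ge-\sigma\}$ is a group. It contains $w_4$ and
$[\cj mv,v]$. It also contains $w_4[w_3,v]$, which is the last factor of
$v^{-1}[u,v]v=[u,v^{-1}]^{-1}$. Hence $[z_3,v]\in K$ by \eqref{w}.

Suppose that $y\ne1$. The elements $z_2$ and $v$ commute. By Lemma~\ref{factors}(i) and
Step~2, their conjugates under $u'$ are $z_2\cdots z_6$ and $yv$. Therefore
\[
1=[z_2\cdots z_6,\,yv]=[z_2,y]\,[z_3,v],
\]
and so $[z_2,y]\in K$. By Step~1 and \eqref{w}, this says that $2f_y(x)\ge-\sigma$. Hence
$2\sigma\le\sigma$, and $\sigma=0$.

\step4{Conclusion.}
Lemma~\ref{ultra} now gives $\delta_1=0$, so (V1) holds. Since $f_y(x)\ge0$, it follows from
\eqref{w} and (V1) that $f_{w_3}(x)\ge0$. Up to symmetry, $w_3$ is the only factor of a
commutator not covered by Lemma~\ref{exact}, Step~1 or Step~3. Thus (V2) holds.
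\end{proof}

Theorem~\ref{exist} is now proved.

\section{The proofs of Theorems~\ref{main} and~\ref{main2}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Delta$ is compact and totally disconnected, then its root groups are totally
disconnected. By Theorem~\ref{exist}, Corollary~\ref{unique} and Lemma~\ref{complete},
$\Delta$ is the building at infinity of a locally finite affine building of dimension $l$.

Conversely, let $\Delta$ be the building at infinity of a locally finite affine building $X$,
and fix a special vertex $o$. The chambers of $\Delta$ correspond to the sectors with tip $o$,
which we view as isometric simplicial embeddings of a model sector. Since the system of
apartments is complete, a pointwise limit of such embeddings is again one \cite[11.53]{AB}.
They have only finitely many restrictions to each bounded set. So $C$ is the inverse limit of
a sequence of finite sets, and as such it is compact, metrizable and totally disconnected.
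The cone topology on $V_i$ is the topology of pointwise convergence of rays issuing from $o$
\cite[II.8]{BH}. Hence the surjections $C\to V_i$ are continuous, the $V_i$ are compact, and
$C\to\prod V_i$ is a closed embedding. This proves (i). The infinite space $C$ is homogeneous
by Proposition~\ref{top}, so it has no isolated points and is a Cantor set.

By Theorem~\ref{BT}(ii), $X=X_\varphi$ for a discrete valuation $\varphi$. Consider any
topology making $\Delta$ a compact building. By Corollary~\ref{unique}, the topology of each
$U_\alpha$ is the one defined by the subgroups $U_{\alpha,r}$. Each panel meeting $\Sigma$ is
the one-point compactification of a root group. So any two compact topologies agree on these
panels. By Lemma~\ref{rigid}, applied to the identity map, they coincide.

Let $X_\psi$ be another affine building with building at infinity $\Delta$. By
Corollary~\ref{unique}, both $\varphi_\alpha$ and $\psi_\alpha$ are increasing affine functions
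of $\eta_\alpha$. By Lemma~\ref{equip}, exactly one isomorphism $X\to X_\psi$ induces the
identity on $\Delta$. Thus $X$ is unique.

Now let $g\in\Aut(\Delta)$. It carries the compact topology to a compact topology, so it is a
homeomorphism. It also provides a second identification of $\Delta$ with the building at
infinity of $X$. By the previous paragraph, $g$ is induced by exactly one simplicial
automorphism of $X$. As $X$ is thick and irreducible, its simplicial automorphisms are its
isometries. Hence $\Iso(X)\to\Aut(\Delta)$ is bijective. It is continuous because $\Iso(X)$
acts continuously on the boundary of $X$. The first group is the isometry group of a proper
metric space, and the second is closed in the homeomorphism group of the compact metrizable
space of vertices. So both are Polish groups, and by the open mapping theorem the map is a
homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
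The vertices of $\Delta$ are those of its factors, and $C$ is the product of their chamber
sets. A compact topology on $\Delta$ is therefore the same as a compact topology on each
factor. The last assertion follows from the uniqueness of the topology, so we may assume that
$\Delta$ is irreducible.

If one root group is totally disconnected, then the maps \eqref{transfer} show that all are.
In this case Theorem~\ref{exist}, Corollary~\ref{unique} and Lemma~\ref{complete} provide a
locally finite affine building, and Theorem~\ref{main}(ii) applies.

Otherwise every panel has a nontrivial connected subset. As its stabilizer in $G$ is
$2$-transitive, the panel is connected, and hence so is $C$. By the previous case, every other
compact topology on $\Delta$ is connected as well. We now argue as in \cite[Section~9]{GKVW}.
The group $G$ is chamber transitive and acts by homeomorphisms. By \cite{BS}, \cite{GKK1,GKK2}
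and \cite[Chapter~7]{Kramer}, $\Delta$ with its topology is the building of a noncompact
centerless simple Lie group, and thus the building at infinity of its symmetric space. This
Lie group is generated by the root groups, so it is $G$. A second compact topology gives a
second Lie group structure on $G$. By \cite{Freudenthal} and \cite[8.1]{BoT}, the two
structures agree, up to an automorphism of $\mathbb C$ if $G$ is complex.
\end{proof}

\end{document}
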